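\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\mv}[1]{\mathsf{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\begin{document}

\title{Phase Coexistence for the Hard-Core Model on $\Z^2$\\ at All Activities $\lambda\ge 4.35$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hard-core model on $\Z^2$ is expected to have multiple Gibbs measures exactly when its activity $\lambda$ exceeds a critical value close to $3.796$. Blanca, Chen, Galvin, Randall and Tetali proved coexistence for $\lambda>5.3506$, and showed that their method cannot go below $4.8771$. We prove coexistence for every $\lambda\ge4.35$.

The proof is a Peierls argument for contours between $2\times2$ blocks. Their probabilities are close to the weights of Nienhuis's integrable self-avoiding walk, whose growth rate is known exactly. H\"older's inequality reduces the discrepancy to a sum that we control with a table of sixteen rows. No computer enumeration is used.
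\end{abstract}

\section{Introduction}

The hard-core measure with activity $\lambda>0$ on a finite graph gives each independent set $I$ probability proportional to $\lambda^{|I|}$. A probability measure on the independent sets of $\Z^2$ is a \emph{Gibbs measure} if its conditional law in any finite region, given the configuration outside, is of this form. There is \emph{phase coexistence} if more than one Gibbs measure exists.

Numerical work \cite{BET} suggests a single transition, at $\lambda_c\approx3.796$. Uniqueness for $\lambda<2.538$ was proved in \cite{SSSY}. Dobrushin \cite{Dob} proved coexistence for large $\lambda$. The best published explicit bound that we know is $\lambda>5.3506$, due to Blanca, Chen, Galvin, Randall and Tetali \cite{BCGRT}, who encoded contours as taxi walks. Recent progress on the threshold \cite{HP,Kee} concerns $\Z^d$ for large $d$.

\begin{theorem}\label{main}
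For every $\lambda\ge4.35$, the hard-core model on $\Z^2$ has more than one Gibbs measure.
\end{theorem}

This closes almost two thirds of the gap between $5.3506$ and the predicted value. It does not settle the conjecture.

The proof departs from \cite{BCGRT} in three ways. First, we give each $2\times2$ block a sign and draw contours between blocks, which sums out much of the short-range structure of a microscopic contour. Second, we replace the shift map by a correlation inequality, which also charges a contour for the fluctuations that it suppresses nearby. Third, we compare contours with an exactly solved walk, which accounts for self-avoidance at every scale.

That walk was found by Nienhuis \cite{Nie}. Its growth rate was established by Glazman \cite{Gla}, who extended the argument of Duminil-Copin and Smirnov \cite{DCS}. The idea of using only long contours is taken from \cite{BCGRT}, where it is credited to Koteck\'y and Randall. Giving random signs to empty cells is in the spirit of \cite{IVZ}. Our last step is a finite-memory estimate of the kind used in \cite{Alm,PT}. He \cite{He} has suggested applying weighted estimates of that kind to the hard-core model.

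Section \ref{sec:walks} introduces the weighted walks. Section \ref{sec:proof} proves Theorem \ref{main}, apart from one summation that is carried out in Section \ref{sec:sum}. Section \ref{sec:rem} contains some remarks.

\section{Weighted self-avoiding walks}\label{sec:walks}

A \emph{walk} on the square grid starts and ends at midpoints of edges and passes through no midpoint twice. At each vertex it makes a \emph{move}: a left turn $\mv L$, a straight step $\mv S$, or a right turn $\mv R$. A vertex may be visited twice only if both visits are turns. Such a vertex is \emph{double}, and other visited vertices are \emph{single}. Put
\[
a=\frac{\sin\frac\pi4\sin\frac{3\pi}{16}}{\cos^2\frac\pi{16}}=0.4083909\ldots,\qquad
b=\frac{\sin^2\frac{3\pi}{16}}{\cos^2\frac\pi{16}}=0.3208706\ldots,
\]
\[
c=\frac{\sin\frac{3\pi}{16}\sin\frac\pi{16}}{a^2\cos^2\frac\pi{16}}=0.675576\ldots,
\]
and give a walk the weight $w=a^{\#\text{turns}}\,b^{\#\text{straight steps}}\,c^{\#\text{double vertices}}$.

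\begin{theorem}[{\cite[Theorem 1.1]{Gla}, with $\theta=\pi/2$}]\label{glaz}
The total weight of the walks with $n$ moves from a given midpoint is $e^{o(n)}$.
\end{theorem}

We adjust these weights slightly. Call a turn \emph{tight} if it goes from a vertical edge to a horizontal one, and \emph{loose} otherwise. An \emph{ear} is a string of moves $\mv{RLLLR}$ or $\mv{LRRRL}$ whose first turn is tight. It goes once around a face and returns to its first vertex. Let $\psi=0.00525$ and
\[
\tilde w=w\cdot(5/4)^{\#\text{ears}}\,e^{-\psi\,\#\text{tight turns}}.
\]

\begin{lemma}\label{tilt}
The sum of $\tilde w$ over the walks with at most $n$ moves from a given midpoint is at most $e^{o(n)}$.
\end{lemma}

\begin{proof}
Replacing an ear $\mv{RLLLR}$ by $\mv L$, or $\mv{LRRRL}$ by $\mv R$, maps walks with a distinguished ear injectively to shorter walks with a distinguished tight turn. Distinct ears share no move, so the old value of $\tilde w$ is at most $\frac54a^4c$ times the new one. Under the probability measure proportional to $\tilde w$ we therefore have
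\[
\E[\#\text{ears}]\le\tfrac54a^4c\;\E[\#\text{tight turns}].
\]
Since $\frac54a^4c\log\frac54<\psi$, this gives $\E\log(w/\tilde w)\ge0$. By Jensen's inequality $\sum w/\sum\tilde w=\E[w/\tilde w]\ge1$, and Theorem \ref{glaz} applies.
\end{proof}

\section{Proof of phase coexistence (Theorem \ref{main})}\label{sec:proof}

Fix $\lambda\ge4.35$ and put
\begin{gather*}
p=\frac1{1+\lambda}\le p_0=\frac{20}{107},\qquad q=1-p,\qquad h=1-\frac p2,\qquad g=1-\frac{p^2}2=q+ph,\\
F(p)=\frac{1+0.3722\,p}{1.05934}.
\end{gather*}
We work with the hard-core measure on the torus $(\Z/2N\Z)^2$, with $N$ large, and call its points \emph{sites}. The letter $C$ denotes constants that do not depend on $N$ or on the contours.

\subsection{Contours and their properties}

A \emph{block} is a set $\{2i,2i+1\}\times\{2j,2j+1\}$, and a \emph{joint} is a set $\{2i-1,2i\}\times\{2j-1,2j\}$. Each pair of adjacent sites lies in a block or in a joint. We view the blocks as the faces, and the joints as the vertices, of an $N\times N$ toroidal grid. From now on ``face'', ``edge'' and ``vertex'' refer to this grid. A site is then a corner of a face.

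Toss an independent fair $\pm$ coin for each block and each joint. The \emph{sign} of a block or joint is $+$ if it contains an occupied even site, $-$ if it contains an occupied odd site, and the value of its coin if it is empty. Write $\Pp$ for the joint law of the independent set and the coins.

Orient each edge between faces of opposite signs so that $+$ is on its left. Where four such edges meet, pair them so that they turn around the two faces whose sign differs from that of the vertex. This produces closed non-crossing curves, the \emph{contours}.

At a turn, the \emph{inner} face is the one bordered by both edges, the \emph{outer} face is diagonally opposite to it, and the other two are the \emph{flank} faces. By construction,
\begin{equation}\label{rule}
\text{at each turn, the vertex or the outer face has sign opposite to the inner face.}
\end{equation}

A \emph{wall} is a possible contractible contour, or a possible pair of non-contractible contours of opposite homology classes. We consider only contours of length greater than $8$. Every non-contractible contour belongs to a wall, since the homology classes of all the contours sum to zero. Single and double vertices are defined with respect to the whole wall.

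A wall divides the faces into a $+$ \emph{side}, on its left, and a $-$ \emph{side}. Call a site \emph{native} if it is even and its face is on the $+$ side, or odd and its face is on the $-$ side. Otherwise it is \emph{foreign}.

Two adjacent sites of a joint have the same status exactly when the edge between their faces belongs to the wall. Across a wall edge, the pair of sites at one end is native and the pair at the other end is foreign. The native end is the head of a vertical edge and the tail of a horizontal edge. This gives the following description.
\begin{itemize}
\item At a straight step, two adjacent sites are native and the other two are foreign.
\item At a tight turn the sites of the inner and flank faces are native, and at a loose turn they are foreign. The site of the outer face has the opposite status if the vertex is single, and the same status if it is double.
\item Tight and loose turns alternate along a contour. The two turns at a double vertex are both tight or both loose.
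\end{itemize}

Call a loose turn \emph{marked} if the coin of its vertex equals the sign of its inner face. A \emph{marked wall} $\Gamma$ is a wall together with a set of its loose turns. We write $\Pp(\Gamma)$ for the probability that its curves are contours and that exactly these turns are marked. The \emph{zone} of $\Gamma$ consists of the faces that border the wall and the outer faces of the marked turns. Let $W$ consist of the foreign sites of the zone and the outer sites of the single tight turns.

\begin{lemma}\label{facts}
If $\Gamma$ occurs, then its marked turns are at single vertices, every face of the zone has the sign of its side, and every site of $W$ is vacant.
\end{lemma}

\begin{proof}
Faces bordering the wall have the sign of their side, so their foreign sites are vacant. At a marked turn, therefore, only the outer site can be occupied. If it is, the outer face has sign opposite to the inner face. If it is not, the vertex takes the sign of its coin, and \eqref{rule} gives the same conclusion. At a double vertex the inner and outer faces have equal signs, so a marked turn is single. Finally, an occupied outer site at a tight turn would violate \eqref{rule}.
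\end{proof}

We consider only marked walls whose marks are at single vertices. Let $n_S$, $n_T$, $n_M$ and $n_D$ be the numbers of straight steps, tight turns, marked turns and tight double vertices. There are also $n_T$ loose turns. Put
\[
F_0=1.00965<F(p_0),\qquad m=g(p_0)/F_0^2=0.963839\ldots.
\]
At a single loose turn, define the \emph{share} to be $m/(1+m)$ if the turn is marked and $1/(1+m)$ if it is not. Let
\[
\nu(\Gamma)=a^{2n_T}b^{n_S}c^{\#\text{double vertices}}(5/4)^{\#\text{ears}}e^{-\psi n_T}\prod\text{shares}.
\]
The main estimate is the following. It is proved in Sections \ref{sec:prob}, \ref{sec:prod} and \ref{sec:sum}.

\begin{proposition}\label{rem}
There is $\theta<1$ such that, for all large $N$ and all $n$,
\[
\sum_\Gamma \Pp(\Gamma)^4/\nu(\Gamma)^3\le C\theta^n .
\]
The sum is over the marked walls of total length $n$ whose one or two contours pass through prescribed edges.
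\end{proposition}

\subsection{The Peierls argument}

We deduce Theorem \ref{main}. The shares sum to $1$ over the markings of a wall. Lifting a contour to the plane and deleting one move gives a walk, and this creates no new double vertices. Since $c<1$, Lemma \ref{tilt} shows that $\sum\nu(\Gamma)\le e^{o(n)}$ over the marked walls in Proposition \ref{rem}. By H\"older's inequality,
\[
\sum\Pp(\Gamma)\le\Big(\sum\nu(\Gamma)\Big)^{3/4}\Big(\sum\Pp(\Gamma)^4/\nu(\Gamma)^3\Big)^{1/4}\le C\theta_1^n
\]
for some $\theta_1<1$. Hence, for $n>8$, a given edge lies on a contour of length at least $n$ with probability at most $C\theta_1^n+CN^4\theta_1^N$.

Let $\mu$ be a subsequential limit of $\Pp$ as $N\to\infty$. It is the product of a Gibbs measure and the law of the coins.

A \emph{$+$ path} is a sequence of $+$ faces in which consecutive faces share an edge or a $+$ vertex. Define $-$ paths in the same way. Such paths do not cross contours. Faces and vertices together form a triangulation, so every square of faces has two opposite sides joined by a path of one sign.

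Let $Q_j$ be the square of faces indexed by $[2^j,2^{j+1})\times[0,2^j)$. Put $S_j=\pm1$ if $Q_j$ has such a crossing of sign $\pm$ only, and $S_j=0$ if it has crossings of both signs.

Suppose that every contour meeting a square of side $2^{j+2}$ containing $Q_j\cup Q_{j+1}$ has length less than $2^j$. Then each crossing of $Q_j$ or $Q_{j+1}$ lies outside all these contours. A route in the large square from one crossing to another meets each contour an even number of times, so all the crossings have the same sign. Thus
\[
\mu(S_j=S_{j+1}\neq0)\ge1-C4^j\theta_1^{2^j}.
\]
By the Borel--Cantelli lemma, $S_j$ converges almost surely to a tail-measurable variable $S\in\{\pm1\}$.

Reflecting in the vertical axis of $Q_j$ and reversing the coins preserves $\mu$ and reverses all signs. So $\E S_j=0$, and hence $\E S=0$. By Kolmogorov's zero--one law for the coins, $S$ agrees almost surely with a tail function of the independent set alone. Our Gibbs measure therefore has a non-trivial tail, so it is not extremal, and it is not the only Gibbs measure \cite[Chapter 7]{Geo}. \qed

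\subsection{The probability of a wall}\label{sec:prob}

Let $M=2N^2$. For a set $U$ of sites of one parity, put
\[
\Xi(U)=\sum_{A\subseteq U}\lambda^{|A|}p^{|\partial A|},
\]
where $\partial A$ is the set of neighbours of $A$. Define $F_N$ by $\Xi(\text{all odd sites})=F_N^M$. The partition function of the torus is then $(1+\lambda)^MF_N^M$.

\begin{lemma}\label{shearer}
We have $\Xi(U)\le F_N^{|U|}$, and $F_N\ge F(p)$ for all large $N$.
\end{lemma}

\begin{proof}
The weight $\lambda^{|A|}p^{|\partial A|}$ is log-supermodular. The four functions theorem \cite{AD} gives
\[
\Xi(U)\,\Xi(U')\le\Xi(U\cup U')\,\Xi(U\cap U').
\]
We now argue as in Shearer's lemma. The $M$ parity-preserving translates of $U$ cover each site of its parity $|U|$ times. Repeatedly replace two incomparable sets by their union and intersection. This ends with $|U|$ full sets and $M-|U|$ empty ones, so $\Xi(U)^M\le F_N^{M|U|}$.

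For the second claim we use the usual variational bound for a transfer matrix. The odd sites form a rotated square lattice whose plaquettes are the even sites. The free energy does not depend on the shape of the torus, so $\lim F_N=\lim_k\|T_k\|^{1/k}$, where
\[
T_k(x,y)=\lambda^{(|x|+|y|)/2}\prod_{i\in\Z/k\Z}p^{\max(x_i,x_{i+1},y_i,y_{i+1})},\qquad x,y\in\{0,1\}^k.
\]
Take $\phi(x)=\lambda^{-|x|/2}\prod_iH(x_i,x_{i+1})$ with $H=\left(\begin{smallmatrix}1&0.47\\0.47&1.2\end{smallmatrix}\right)$. Then
\[
\langle\phi,T_k\phi\rangle=\operatorname{tr}\,(pH\otimes H+qJ)^k,\qquad
\|\phi\|^2=\operatorname{tr}\begin{pmatrix}1&0.2209/\sqrt\lambda\\0.2209/\sqrt\lambda&1.44/\lambda\end{pmatrix}^{k},
\]
where $J$ is the projection onto the first coordinate. The test vector $(1,0.13,0.13,0.092)$ shows that the largest eigenvalue of the first matrix is at least $(1+0.3722p)/1.042264$. That of the second decreases in $\lambda$ and is less than $1.01637$ at $\lambda=4.35$. The quotient of these two numbers exceeds $F(p)$.
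\end{proof}

A \emph{leg} is a native site adjacent to another native site. The legs are the sites at the native ends of wall edges. There are two at a straight step, three at a single tight turn, four at a tight double vertex, and none elsewhere. A face that borders the wall has one or two legs, and other faces have none.

Leave all foreign sites vacant, and make the native sites independently vacant with probability $p$. Let $\Phi_p$ be the probability, over these choices and the coins, of the following event:
\begin{itemize}
\item no two adjacent legs are occupied;
\item each face of the zone has the sign of its side;
\item each tight double vertex has sign opposite to its inner faces;
\item the coins at the loose vertices agree with the marking.
\end{itemize}
A face of the zone contributes the factor $1-\frac12vv'$, where $v,v'$ are the vacancy indicators of its two native sites. After averaging over the sites that are not legs, this becomes $h^v$ for a face with one leg and $g$ for a face with none.

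\begin{lemma}\label{prob}
For all large $N$ and all $\Gamma$,
\[
\Pp(\Gamma)\le F(p)^{-|W|}\Phi_p\le F_0^{-|W|}\Phi_{p_0}.
\]
\end{lemma}

\begin{proof}
Let $U_{\rm o}$ and $U_{\rm e}$ be the sets of odd and even foreign sites outside $W$. There are $M$ native and $M$ foreign sites, so $|U_{\rm o}|+|U_{\rm e}|=M-|W|$. Every foreign site at a vertex of the wall lies in $W$. Hence all neighbours of $U_{\rm o}\cup U_{\rm e}$ are native, and none is a leg.

Fix the occupied subsets of $U_{\rm o}$ and $U_{\rm e}$. Their neighbours must be vacant, and this can only decrease the face factors. Summing over the native sites and using Lemma \ref{facts}, we get
\[
\Pp(\Gamma)\le\Xi(U_{\rm o})\,\Xi(U_{\rm e})\,\Phi_p/F_N^M.
\]
Lemma \ref{shearer} now gives the first inequality.

For the second, we show that $F(p)^{-|W|}\Phi_p$ increases on $(0,p_0]$. Consider the law of the legs conditioned on the event defining $\Phi_p$. The legs at a vertex contribute
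\[
\frac{\E[\#\text{vacant legs}]-p\,\#\text{legs}}{pq}
\]
to $\frac d{dp}\log\Phi_p$. A straight step has at least one vacant leg, and a tight double vertex has at least two. At a single tight turn, either both flank legs are vacant, or the inner leg is vacant and then each flank leg is vacant with probability at least $p/2$. So each straight step and each tight turn contributes at least $(1-2p)/(pq)\ge4.12$.

The factors $h$ contribute at least $-0.56$ for each of at most $2n_S+2n_T$ faces. The factors $g$ contribute at least $-0.2$ for each of at most $n_T$ faces. Finally, $|W|\le4n_S+7n_T$ and $F'/F\le0.3722$. The logarithmic derivative of $F(p)^{-|W|}\Phi_p$ is therefore at least
\[
(4.12-1.12-1.49)\,n_S+(4.12-1.12-0.2-2.61)\,n_T\ge0. \qedhere
\]
\end{proof}

\subsection{A product bound}\label{sec:prod}

From now on $p=p_0$. We may read the contours of $\Gamma$ either forwards or backwards. The words tight and loose always refer to the original orientation, and everything in this subsection holds for either reading.

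Each move \emph{claims} the faces that border its outgoing edge but not its incoming edge. So a straight step claims two faces and a turn claims one. A marked turn also claims its outer face.

An \emph{arc} of a face is a maximal run of consecutive contour edges bordering it. Each face is claimed once for each of its arcs, and once for each marked turn of which it is the outer face. Let $n_R$ be the number of claims minus the number of faces in the zone. Let $n_B$ be the number of single tight turns whose outer face is in the zone. Then
\begin{equation}\label{W}
|W|=4n_S+5n_T+2n_M-2n_R-2n_D-n_B.
\end{equation}

First give every occupied leg weight $q$ and every vacant leg weight $ph$, ignoring the dependence between two legs of a face. The vertices are then independent. The total weights of a straight step, a single tight turn and a tight double vertex are $\sigma$, $\tau$ and $\tau^2d$, where
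\begin{gather*}
\sigma=g^2-q^2=0.3042618\ldots,\qquad \tau=ph(g^2+pqh)=0.1869242\ldots,\\
d=\frac{g^2-p^2h^2/2}{(g^2+pqh)^2}=0.781488\ldots.
\end{gather*}
Let $\E_0$ denote expectation under the resulting product measure. If $n_L$ is the number of loose vertices and $n_0$ the number of zone faces without legs, then
\begin{equation}\label{Phi}
\Phi_p=\sigma^{n_S}\tau^{n_T}d^{n_D}2^{-n_L}g^{n_0}\;\E_0\prod_{\text{two-legged faces}}\rho(v,v').
\end{equation}
Here $v,v'$ are the vacancy indicators of the two legs, and
\[
\rho(v,v')=1+\Big(\frac1h-1\Big)(v+v')-\Big(\frac2h-1-\frac1{2h^2}\Big)vv',
\]
which equals $(1-\frac12vv')h^{-v-v'}$ on $\{0,1\}^2$. The function $\rho$ is bilinear, and it decreases in each variable on $[0.18,1]^2$.

The inner face of a loose turn has legs at the preceding and following vertices. Give each of these legs a \emph{type}:
\begin{itemize}
\item $s$ if the move at its vertex is straight;
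\item $i$ if that move turns in the same direction as the loose turn;
\item $f$ if it turns in the opposite direction.
\end{itemize}
The type of the preceding leg is changed from $f$ to $f'$ if the loose turn ends a string $\mv{LRL}$ or $\mv{RLR}$. Define probabilities $P_s,P_i,P_f,P_{f'}$ by the odds $P/(1-P)$ equal to
\[
\frac gq,\qquad \frac{g^2}{pqh},\qquad ph\Big(\frac1q+\frac1g\Big),\qquad ph\Big(\frac1q+\frac1{2h^2}\Big),
\]
respectively. Their values are about $0.547184$, $0.875107$, $0.275814$ and $0.237510$. Let $\rho_{xy}$ be $\rho(P_x,P_y)$ rounded up, as in the left half of this table. The right half gives upper bounds for $\rho_{xy}^4$.
\[
\begin{array}{c|ccc|ccc}
 & y=s & y=i & y=f & y=s & y=i & y=f\\\hline
x=s & 0.9339&0.8604&0.9947 & 0.7607&0.5481&0.9790\\
x=i & 0.8604&0.7227&0.9744 & 0.5481&0.2728&0.9015\\
x=f & 0.9947&0.9744&1.0114 & 0.9790&0.9015&1.0464\\
x=f'& 1.0033&0.9905&1.0138 & 1.0133&0.9626&1.0564
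\end{array}
\]

To each of the two flank faces of a tight double vertex we assign a number $\kappa$. If the face has only one arc, it is the face enclosed by an ear, and we put $\kappa=1.0791$. If it has an arc of three edges and an arc of one edge, we call it \emph{exceptional} and put $\kappa=1.0331$. Otherwise we put $\kappa=1.012$.

\begin{lemma}\label{product}
For either direction of reading,
\[
\Pp(\Gamma)\le C\Big(\frac\sigma{F_0^4}\Big)^{n_S}\Big(\frac\tau{F_0^5}\Big)^{n_T}2^{-n_L}\,m^{n_M-n_R}\,F_0^{n_B}\,(dF_0^2)^{n_D}\prod_{\text{loose turns}}\rho_{xy}\;\prod\kappa.
\]
\end{lemma}

\begin{proof}
Insert the factors $\rho(v,v')$ of \eqref{Phi} one at a time, renormalizing the measure after each. We bound the expectation of each factor when it is inserted. Call a leg \emph{shared} if it is a flank site at a tight double vertex.

Suppose that a leg has vacancy weight $ph$, and that the other legs at its vertex have vacancy weights $py$, with possibly different values $y\in[\frac12,1]$. Its odds of being vacant are as follows:
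\begin{equation}\label{odds}
\begin{array}{ll}
\text{leg at a straight step:}& h(q+py)/(qy),\\[2pt]
\text{inner leg, single vertex:}& h(q+py_1)(q+py_2)/(pq\,y_1y_2),\\[2pt]
\text{flank leg, single vertex:}& ph\big(1/q+y_2/(y_0(q+py_2))\big),\\[2pt]
\text{shared leg:}& ph(q+py/2)/(q(q+py)).
\end{array}
\end{equation}
In the third line $y_0$ belongs to the inner leg. An inner leg at a double vertex is always vacant.

\emph{Step 1.} Take the inner faces of loose turns that have no shared leg, in order along each contour. Each of them is the inner face of only one loose turn. Inner legs at double vertices are deterministic, so they transmit no dependence. Except possibly for the last such face of each contour, which costs a constant, the two legs are therefore independent when the factor is inserted.

The following leg still has its $\E_0$-law, so it is vacant with probability at least $P_y$. The law of the preceding leg can have changed only if its vertex is a single tight turn that comes immediately after another loose turn. In that case one other leg at that vertex has had $h$ replaced by $1-\bar v/2$. Here $\bar v$ is the vacancy probability of the partner of that leg, computed without the factor of their common face. Since $\bar v\ge p$, the new value lies in $[\frac12,h]$.

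By \eqref{odds}, this change can lower the vacancy probability of the preceding leg only when both legs are flank legs. That is type $f'$, and the probability is then at least $P_{f'}$. So the expectation of the factor is at most $\rho_{xy}$.

\emph{Step 2.} Take the remaining two-legged faces in any order. The two legs lie at opposite corners, and these two vertices have no other face in common. Given the legs at all other vertices, the two legs are independent. By \eqref{odds}, each is vacant with probability at least $0.2318$, or at least $0.1589$ if it is shared. By bilinearity, the expectation of the factor is at most $1.0157<1/g$ if neither leg is shared, and at most $1.0245$ in any case.

\emph{Step 3.} Suppose that a face borders the wall in $j$ arcs. We check that its bound from Steps 1 and 2 is at most $g^{1-j}$, times the numbers $\rho_{xy}$ of the loose turns around it, times its numbers $\kappa$. This is immediate for the faces of Step 1. It is also immediate for one-legged faces, which have no loose turn around them. A face of Step 2 without a shared leg has no loose turn around it, so $j\ge2$, and the claim holds.

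Now suppose that a two-legged face has a shared leg. That leg has type $f$ or $f'$ for each loose turn around the face. There are three cases.
\begin{itemize}
\item If $j=1$, the product of the numbers $\rho_{xy}$ is at least $0.9744^2$, and $1.0245\le0.9744^2\cdot1.0791$.
\item If $j\ge2$ and the other leg has type $i$ for a loose turn around the face, then the face is exceptional, and $1.0245\,g\le0.9744\cdot1.0331$.
\item Otherwise $j\ge2$, the product is at least $0.9947$, and $1.0245\,g\le0.9947\cdot1.012$.
\end{itemize}

A zone face that does not border the wall contributes $g$. Multiplying over the zone gives
\[
g^{n_0}\,\E_0\prod\rho\le Cg^{n_M-n_R}\prod\rho_{xy}\prod\kappa.
\]
Combine this with Lemma \ref{prob}, \eqref{W} and \eqref{Phi}.
\end{proof}

\section{Summing over walls (Proposition \ref{rem})}\label{sec:sum}

We write the bound on $\Pp(\Gamma)^4/\nu(\Gamma)^3$ as a product of weights, each determined by the moves read so far. We then exhibit a function that contracts under these weights.

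\subsection{Weights of moves}

Cut each contour at its prescribed edge, and read the contours one after the other. A face is \emph{used} once it borders an edge of a move already read, or is the outer face of a marked turn already read. The moves already read determine the side of a used face.

At least $n_R$ claims are made on used faces. Consider also the $n_B$ single tight turns whose outer face is in the zone. For each of them, that face is already used either in the given reading or in the completely reversed reading. Choose the reading in which this happens for at least half of them.

Now apply Lemma \ref{product} in that direction, raise it to the fourth power, and divide by $\nu(\Gamma)^3$. Up to a constant, the result is at most the product of the following weights.

\begin{enumerate}
\item A straight step has weight $0.2225$, since $(\sigma F_0^{-4})^4/b^3=0.22246\ldots$.
\item A tight turn has weight $1$. A loose turn has weight $0.2051$, since
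\[
\Big(\tau F_0^{-5}\,\frac{1+m}2\Big)^4\frac{e^{3\psi}}{a^6}=0.20508\ldots.
\]
This is multiplied by $m/(1+m)$ or $1/(1+m)$, according as the turn is marked or not, unless it is the second visit to its vertex.
\item The move after a loose turn is multiplied by $\rho_{xy}^4$.
\item Each claim on a used face is multiplied by $B=1.159>m^{-4}$.
\item A tight turn whose outer face is used, and lies on the side opposite to its inner face, is multiplied by $G=1.08>F_0^8$.
\item The second visit to a double vertex is multiplied by a number $D$. If the vertex is tight, then $D=1.44$, except that $D=0.96$ after $\mv{LLL}$, and $D=1$ for a move $\mv R$ after exactly two consecutive moves $\mv L$. If the vertex is loose, then $D=1.13$, except that $D=0.73$ after $\mv{LLL}$. The exceptions include their mirror images.
\end{enumerate}

Only the last item needs explanation. A tight double vertex contributes
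\[
(dF_0^2)^4c^{-3}\kappa_1^4\kappa_2^4\le1.307\,\kappa_1^4\kappa_2^4,
\]
divided by $(5/4)^3$ if it carries an ear. Without exceptional faces this is at most $1.44$. With an ear, whose last move is the second visit, it is at most $0.96$. Each exceptional flank face multiplies these bounds by at most $1.087$.

The two arcs of an exceptional face meet at one tight and one loose double vertex. We charge $1.566>1.44\cdot1.087$ to the loose one. This pays for the extra factor, and it also allows $D=1$ at the tight one. If the second visit to a tight vertex is a move $\mv R$ after exactly two consecutive moves $\mv L$, then the face on the left is indeed exceptional.

At a loose double vertex, the two turns together contribute $2^{-4}c^{-3}$ in place of $((1+m)/2)^8$. The first visit has already received $1/(1+m)$. So the second needs the factor
\[
(1+m)\,2^{-4}c^{-3}\Big(\frac{1+m}2\Big)^{-8}<0.4607,
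\]
times $1.566$ for each exceptional flank face. This is less than $1.13$. After $\mv{LLL}$ one flank face has a single arc and is not exceptional, so the factor is less than $0.73$.

Patterns that straddle a cut affect only the constant. For the same reason we may discard the weights of the first eight moves of each contour.

\subsection{A contracting function}

The \emph{state} of a partial reading has subscript $1$ if the next turn will be tight, and $2$ if it will be loose. Reflect the string of moves so that its last turn is $\mv L$. The state is the longest suffix that appears, with the correct subscript, in Table \ref{tab}.

The transitions omitted from the table are impossible. After $\mv{LLL}$ the contour is at a vertex that it has already visited, so the string must extend to $\mv{RLLLR}$. The string $\mv{LLSLL}$ would return to a vertex along an edge collinear with the edge by which it left, and this cannot happen at a double vertex.

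\begin{table}[ht]
\[
\begin{array}{l|lll|rrr|r}
\text{state}&\text{after }\mv L&\text{after }\mv S&\text{after }\mv R&\ell&s&r&V\\\hline
\mv S_1&\mv{SL}_2&\mv S_1&\mv{SL}_2&10000&5725&10000&25730\\
\mv{LLS}_1&\mv{LLSL}_2&\mv S_1&\mv{SL}_2&8000&5725&10000&23730\\
\mv{SL}_1&\mv{SLL}_2&\mv S_1&\mv{RL}_2&4330&4355&9937&18630\\
\mv{LLSL}_1&-&\mv S_1&\mv{RL}_2&0&4355&9937&16590\\
\mv{RL}_1&\mv{RLL}_2&\mv S_1&\mv{RL}_2&8348&5605&10621&24580\\
\mv{LRL}_1&\mv{RLL}_2&\mv S_1&\mv{RL}_2&8914&5802&10723&25440\\
\mv{LL}_1&\mv{LLL}_2&\mv{LLS}_1&\mv{RL}_2&1165&2894&9151&13240\\
\mv{LLL}_1&-&-&\mv{RL}_2&0&0&9151&10190\\\hline
\mv S_2&\mv{SL}_1&\mv S_2&\mv{SL}_1&3822&2190&3822&9840\\
\mv{LLS}_2&\mv{LLSL}_1&\mv S_2&\mv{SL}_1&3403&2190&3822&9420\\
\mv{SL}_2&\mv{LL}_1&\mv S_2&\mv{RL}_1&2716&2190&5042&10000\\
\mv{SLL}_2&-&\mv{LLS}_2&\mv{RL}_1&0&2096&5042&7900\\
\mv{LLSL}_2&-&\mv S_2&\mv{RL}_1&0&2190&5042&8000\\
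\mv{RL}_2&\mv{LL}_1&\mv S_2&\mv{LRL}_1&2716&2190&5218&10150\\
\mv{RLL}_2&\mv{LLL}_1&\mv{LLS}_2&\mv{RL}_1&2090&2096&5042&9260\\
\mv{LLL}_2&-&-&\mv{RL}_1&0&0&5042&4270
\end{array}
\]
\caption{The entries $\ell,s,r$ are upper bounds for the weight of the move $\mv L,\mv S,\mv R$ from items 1--3, summed over marks, times the value of $V$ at the next state. For example, in row $\mv{LL}_1$ we have $0.5481\cdot0.2225\cdot23730\le2894$.}\label{tab}
\end{table}

\begin{lemma}\label{contract}
There is $\theta_0<1$ with the following property. After any partial reading that includes at least eight moves of the current contour, the sum of
\[
(\text{weight of the move})\cdot V(\text{next state})
\]
over the possible next moves and marks is at most $\theta_0V(\text{state})$.
\end{lemma}

\begin{proof}
Suppose first that the next vertex has not been visited. Consider the two faces ahead, and by symmetry start with the left one.

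If it is used and lies on the left side of the wall, then $\mv L$ is impossible. The move $\mv S$ gains a factor $B$. The move $\mv R$ gains at most $G$: for a tight turn this is item 5, and for a loose turn we have $(1+Bm)/(1+m)<G$.

If it is used and lies on the right side, then $\mv S$ is impossible and $\mv L$ gains $B$. The move $\mv R$ gains nothing, since it cannot be marked and item 5 does not apply.

Combining the possibilities for the two faces, the sum is at most the largest of
\begin{equation}\label{first}
\ell+s+r,\qquad Bs+G\max(\ell,r),\qquad B(\ell+r),\qquad B^2s,\qquad BG\max(\ell,r).
\end{equation}

If the next vertex has already been visited, only one move is possible. It is an unmarked turn, it makes one claim, and item 5 does not apply. The sum is then at most
\begin{equation}\label{second}
BD\ell\quad\text{or}\quad BDr,
\end{equation}
with $D$ as in item 6. The states $\mv{LLL}_1$ and $\mv{LLL}_2$ occur only in this case.

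In each row of Table \ref{tab}, all the applicable quantities in \eqref{first} and \eqref{second} are strictly less than $V$. The largest is $\ell+s+r$, except in the following six rows:
\[
\begin{array}{ll@{\qquad}ll}
\mv{LLSL}_1:&1.44Br<16585,&\mv{SLL}_2:&Bs+Gr<7875,\\
\mv{LL}_1:&Bs+Gr<13238,&\mv{LLSL}_2:&Bs+Gr<7984,\\
\mv{LLL}_1:&0.96Br<10182,&\mv{LLL}_2:&0.73Br<4266.
\end{array}
\]
There are finitely many inequalities, so a common $\theta_0<1$ exists.
\end{proof}

Iterating Lemma \ref{contract} bounds the total weight of the readings with $n$ moves by $C\theta_0^n$, once the direction of reading and the lengths of the contours are fixed. The lemma allows any set of used faces and visited vertices, so it applies equally to the second contour of a pair. There are two directions and at most $n$ ways to divide the length. Proposition \ref{rem} follows for any $\theta\in(\theta_0,1)$, and the proof of Theorem \ref{main} is complete. \qed

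\section{Concluding remarks}\label{sec:rem}

\begin{itemize}
\item Coexistence is not known to be monotone in $\lambda$ on $\Z^2$, and we do not prove that a single critical activity exists. We obtain the whole half-line because the upper bound in Lemma \ref{prob} is monotone. If $\lambda_c$ exists, then $\lambda_c\le4.35$.
\item The constant $4.35$ is not the limit of the method. More states could be used in Table \ref{tab}, and Lemma \ref{tilt} could be extended to other local moves. We do not expect such refinements to reach $3.796$, because Lemma \ref{shearer} charges a wall only for the sites that it forbids and ignores its effect on large clusters further away.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AD} R. Ahlswede and D. E. Daykin, An inequality for the weights of two families of sets, their unions and intersections, \emph{Z. Wahrsch. Verw. Gebiete} 43 (1978), 183--185.
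\bibitem{Alm} S. E. Alm, Upper bounds for the connective constant of self-avoiding walks, \emph{Combin. Probab. Comput.} 2 (1993), 115--136.
\bibitem{BET} R. J. Baxter, I. G. Enting and S. K. Tsang, Hard-square lattice gas, \emph{J. Stat. Phys.} 22 (1980), 465--489.
\bibitem{BCGRT} A. Blanca, Y. Chen, D. Galvin, D. Randall and P. Tetali, Phase coexistence for the hard-core model on $\Z^2$, \emph{Combin. Probab. Comput.} 28 (2019), 1--22.
\bibitem{Dob} R. L. Dobrushin, The problem of uniqueness of a Gibbsian random field and the problem of phase transitions, \emph{Funct. Anal. Appl.} 2 (1968), 302--312.
\bibitem{DCS} H. Duminil-Copin and S. Smirnov, The connective constant of the honeycomb lattice equals $\sqrt{2+\sqrt2}$, \emph{Ann. of Math.} 175 (2012), 1653--1665.
\bibitem{Geo} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions}, de Gruyter, 1988.
\bibitem{Gla} A. Glazman, Connective constant for a weighted self-avoiding walk on $\Z^2$, \emph{Electron. Commun. Probab.} 20 (2015), no.~86.
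\bibitem{HP} D. Hadas and R. Peled, On the critical fugacity of the hard-core model on regular bipartite graphs, arXiv:2603.27144.
\bibitem{He} Q. He, Upper bounds for the connective constant of weighted self-avoiding walks, arXiv:2508.01993.
\bibitem{IVZ} D. Ioffe, Y. Velenik and M. Zahradn\'ik, Entropy-driven phase transition in a polydisperse hard-rods lattice system, \emph{J. Stat. Phys.} 122 (2006), 761--786.
\bibitem{Kee} P. Keevash, The critical activity of the lattice hard-core model, arXiv:2612.37337.
\bibitem{Nie} B. Nienhuis, Critical and multicritical O($n$) models, \emph{Physica A} 163 (1990), 152--157.
\bibitem{PT} A. P\"onitz and P. Tittmann, Improved upper bounds for self-avoiding walks in $\Z^d$, \emph{Electron. J. Combin.} 7 (2000), R21.
\bibitem{SSSY} A. Sinclair, P. Srivastava, D. \v{S}tefankovi\v{c} and Y. Yin, Spatial mixing and the connective constant: optimal bounds, \emph{Probab. Theory Related Fields} 168 (2017), 153--197.
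\end{thebibliography}

\end{document}
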